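\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Od}{\mathrm{O}(d)}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SSS}{\Sigma_{\rm SS}}
\newcommand{\Svec}{\Sigma_{\rm vec}}
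\newcommand{\fa}{\quad\text{for all }\,}
\newcommand{\qandq}{\quad\text{and}\quad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Minimal exponents and the Sacker--Sell spectrum]{Minimal exponents and continuity of the Sacker--Sell spectrum for linear nonautonomous differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the growth rates of a bounded linear nonautonomous differential equation in $\R^d$ can be moved by uniformly small perturbations. We prove that the singular values of all nearby equations are described, up to an arbitrarily small exponential rate, by a process in which $d$ numbers move with prescribed velocities and exchange places according to explicit rules. This yields a formula for the exact lower bound of every Lyapunov exponent in every dimension. For the largest exponent, such formulas were known in dimensions two (Izobov) and three (Sergeev). We also describe the closure of the set of equations with an exponential dichotomy, and we give a necessary and sufficient condition for continuity of the Sacker--Sell spectrum, both on the half line and on the whole line.
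\end{abstract}

\maketitle

\section{Introduction}

O.~Perron discovered in 1930 that arbitrarily small changes in the coefficients of a linear nonautonomous differential equation can move its Lyapunov exponents by a fixed amount \cite{Pe}. Since then, it has been a basic problem of stability theory to find out from the unperturbed equation how far they can move. The equations for which no exponent can jump were characterized by V.M.~Millionshchikov \cite{Mi3} and by B.F.~Bylov and N.A.~Izobov \cite{BI}. The exact upper bound for the largest exponent and the exact lower bound for the smallest one are due to R.E.~Vinograd \cite{Vi} and Millionshchikov \cite{Mi1}, and I.N.~Sergeev found the upper bounds for all exponents \cite{Se1}.

The exact lower bounds, called \emph{minimal exponents}, turned out to be harder. The one for the largest exponent decides whether an equation can be stabilized by arbitrarily small perturbations. Izobov computed it in dimension two in 1977 \cite{Iz1} and estimated it from below in general \cite{Iz2}. Sergeev computed it in dimension three in 2000 \cite{Se3}; see also \cite{Se2}. To our knowledge, the problem has remained open in all higher dimensions.

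The situation is similar for uniform growth rates. The Sacker--Sell spectrum \cite{SS} is upper semi-continuous, but it can collapse under perturbation, and C.~P\"otzsche and E.~Russ gave sufficient conditions for its continuity \cite{PR,Po}. T.S.~Doan, K.J.~Palmer and M.~Rasmussen \cite{DPR} introduced the Bohl spectrum, which collects the uniform growth rates of individual solutions. They showed that it is contained in the Sacker--Sell spectrum, that the two agree on an open and dense set of equations, and that the Bohl spectrum is not upper semi-continuous. Extreme bounds for the Bohl exponents of individual solutions of perturbed equations were obtained in \cite{BK}. These results leave open which parts of the spectrum survive small perturbations.

In this paper, we solve both problems for all bounded equations in all dimensions. We divide time into long periods and take a singular value decomposition of the transition matrix over each of them. From these data we build an \emph{exchange process}, in which $d$ numbers move with velocities given by the singular values and may change places according to three rules. Our main result says that the trajectories of this process are, up to a small error, exactly the logarithms of the singular values that small perturbations can produce. It follows that each minimal exponent is the least growth rate of the process.

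For uniform growth rates, the process can be analyzed in closed form. We define $d+1$ possibly empty intervals by averaging Lyapunov exponents of ergodic measures on the set of limit equations, and we show that a spectral gap can be opened precisely inside these intervals. This gives the closure of the set of equations with an exponential dichotomy, the exact lower bound for the upper Bohl exponent, and all points of continuity of the Sacker--Sell spectrum. No recurrence or regularity is assumed.

Several ideas in the proofs come from earlier work. Our perturbations refine Millionshchikov's rotation method \cite{Mi1}. The exchange process is modelled on the folded paths of P.~Littelmann \cite{Li} and of M.~Kapovich and J.J.~Millson \cite{KM}, and we use the valuated matroids of A.~Dress and W.~Wenzel \cite{DW} to compare it with real matrices. That Lyapunov exponents can be mixed inside the bundles of the finest dominated splitting was shown by J.~Bochi and M.~Viana \cite{BV} for a fixed invariant measure. The polytope $\Pi(\mu)$ of Section~\ref{sec6} appears in the work of Bochi and C.~Bonatti on periodic orbits \cite{BB}. Here one perturbation has to control all long time intervals of an arbitrary equation.

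Section~\ref{sec2} contains notation and known facts, and Section~\ref{sec3} introduces the exchange process. The Exchange Theorem is proved in Section~\ref{sec4}. We apply it to minimal exponents in Section~\ref{sec5} and to the Sacker--Sell spectrum in Section~\ref{sec6}.

\section{Lyapunov exponents and exponential dichotomies}\label{sec2}

Let $\cB$ be the Banach space of bounded measurable functions $A:\R_0^+\to\R^{d\times d}$, where $\|A\|$ is the essential supremum of the Euclidean operator norm. We identify $A\in\cB$ with the equation
\begin{equation}\label{eq}
  \dot x=A(t)x\,,
\end{equation}
denote its transition matrix by $X_A(t,s)$, and put $X_A(t):=X_A(t,0)$. All perturbations constructed below are piecewise continuous, so our results also hold within the class of piecewise continuous equations.

\begin{definition}[Minimal exponents]
The \emph{Lyapunov exponents} $\chi_1(A)\le\dots\le\chi_d(A)$ and the \emph{minimal exponents} of \eqref{eq} are
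\[
  \chi_k(A):=\min_{\dim E=k}\,\limsup_{t\to\infty}\frac1t\ln\|X_A(t)|_E\|\,,\qquad
  \chi_k^{\min}(A):=\lim_{\delta\to0}\,\inf_{\|Q\|\le\delta}\chi_k(A+Q)\,,
\]
where $E$ runs over the linear subspaces of $\R^d$.
\end{definition}

\begin{definition}[Sacker--Sell spectrum]
Equation \eqref{eq} has an \emph{exponential dichotomy} with growth rate $\gamma\in\R$ and \emph{index} $k$ if there are $K,\alpha>0$ and a projector $P$ with $k$-dimensional kernel such that
\begin{alignat*}{2}
  \|X_A(t)PX_A(s)^{-1}\|&\le Ke^{(\gamma-\alpha)(t-s)}&&\fa 0\le s\le t\,,\\
  \|X_A(t)(\Id-P)X_A(s)^{-1}\|&\le Ke^{(\gamma+\alpha)(t-s)}&&\fa 0\le t\le s\,.
\end{alignat*}
The \emph{Sacker--Sell spectrum} $\SSS(A)$ consists of the $\gamma\in\R$ for which there is no such dichotomy of any index.
\end{definition}

The set $\SSS(A)$ is nonempty and compact, it depends upper semi-continuously on $A$, and the index is constant on every interval in its complement \cite{SS,Co}. Its maximum is the upper Bohl exponent of the equation,
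\[
  \max\SSS(A)=\limsup_{t-s\to\infty}\frac1{t-s}\ln\|X_A(t,s)\|\,.
\]

We write $[m]:=\{1,\dots,m\}$ and $\cV:=[-\infty,\infty)^d$. Vectors of exponents are measured in the maximum norm $|\cdot|$, and two entries equal to $-\infty$ have distance zero. The words \emph{decreasing} and \emph{increasing} are used in the weak sense. For $v\in\cV$, let $v^\downarrow$ be its decreasing rearrangement and $e^v:=\diag(e^{v_1},\dots,e^{v_d})$. A permutation $w$ acts by $(wv)_{w(i)}=v_i$ and is identified with its matrix, so that $we^v=e^{wv}w$. We put $w[k]:=\{w(1),\dots,w(k)\}$.

For $Z\in\R^{d\times d}$, let $Z_{I,J}$ be the submatrix with rows $I$ and columns $J$, and let $\sigma(Z)\in\cV$ be the decreasing vector of the \emph{logarithms} of its singular values. The groups of invertible lower and upper triangular matrices are denoted by $\cL$ and $\cR$. A matrix $G$ is \emph{$K$-bounded} if $\|G\|,\|G^{-1}\|\le K$. Multiplying $Z$ by such a matrix changes $\sigma(Z)$ by at most $\ln K$. The letter $c_d$ stands for positive constants that depend only on $d$ and may change from line to line.

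If $v\in\R^d$ is decreasing, then the conjugations $L\mapsto e^vLe^{-v}$ on $\cL$ and $R\mapsto e^{-v}Re^v$ on $\cR$ do not increase the modulus of any entry. Passing to a limit, we see that for decreasing $v\in\cV$ and $K$-bounded $R\in\cR$,
\begin{equation}\label{absorb}
  Re^v=e^vR'\quad\text{with a $dK$-bounded matrix }R'\,.
\end{equation}

Write an invertible matrix as $Z=FR$, where $F\in\Od$ and $R\in\cR$ has positive diagonal, and put $h(Z):=(\ln R_{11},\dots,\ln R_{dd})$. If $F(t)$ is the orthogonal factor of a fundamental matrix of \eqref{eq}, then the \emph{Perron transformation} $x=F(t)y$ gives an upper triangular equation bounded by $c_d\|A\|$. Its diagonal $b(t)\in\R^d$ satisfies
\begin{equation}\label{perron}
  |b(t)|\le\|A\|\qandq\int_s^tb(u)\,\rmd u=h\big(X_A(t,s)F(s)\big)\,.
\end{equation}
A perturbation of the new equation corresponds to a perturbation of \eqref{eq} with the same norm. The next facts are classical \cite{Ad,BP}.

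\begin{proposition}[Triangular equations]\label{triang}
Consider a bounded upper triangular equation on $\R_0^+$, and let $\eta>0$. Let $y$ run over the averages of its diagonal on all intervals longer than some fixed number.
\begin{itemize}
\item[(i)] If always $y_i\ge\gamma+\eta$ for $i\le k$ and $y_i\le\gamma-\eta$ for $i>k$, then the equation has an exponential dichotomy with growth rate $\gamma$ and index~$k$.
\item[(ii)] If always $y_i-y_{i+1}\ge\eta$ for $i<d$, then the equation is integrally separated and kinematically similar to its diagonal part.
\end{itemize}
\end{proposition}

\section{The exchange process}\label{sec3}

Throughout, $0<\eps<1$. We first describe what can happen during one period, and then what can happen between two periods.

\begin{definition}[Moves and period maps]
Let $a\in\R^d$ be decreasing. A \emph{move} for $(a,\eps)$ is one of the following maps of $\cV$:
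\begin{itemize}
\item[(M1)] for some $i<j$, replace $(v_i,v_j)$ by $(\max\{v_i,v_j\},\min\{v_i,v_j\})$;
\item[(M2)] for some $i$ with $a_i-a_{i+1}\le1/\eps$, interchange $v_i$ and $v_{i+1}$.
\end{itemize}
A \emph{period map} for $(a,\eps)$ translates $v$ with velocity $a$ for one unit of time and performs finitely many prescribed moves on the way. That is, it has the form
\[
  \Phi=S_{t_m}\circ\varphi_m\circ\dots\circ S_{t_1}\circ\varphi_1\circ S_{t_0}\,,
\]
where $m\ge0$, the $\varphi_j$ are moves, $S_t(v):=v+ta$, $t_j\ge0$ and $\sum_jt_j=1$.
\end{definition}

\begin{definition}[Admissible permutations]
A permutation $w$ is \emph{$\eps$-admissible} for $O\in\Od$ if $\|O-LwR\|<\eps$ for some $L\in\cL$ and $R\in\cR$.
\end{definition}

\begin{definition}[Exchange sequences]
For $A\in\cB$ and $T>0$, fix any singular value decompositions
\[
  X_A\big((n+1)T,nT\big)=U_ne^{a_n}V_n^\rT\fa n\in\N_0\,,
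\]
with $U_n,V_n\in\Od$ and decreasing $a_n$, and put $O_n:=V_{n+1}^\rT U_n$. An \emph{$(\eps,T)$-sequence} of $A$ is a sequence $(v_n)_{n\in\N_0}$ in $\cV$ such that
\[
  v_{n+1}=w_n\Phi_n(v_n)\fa n\in\N_0\,,
\]
where $\Phi_n$ is a period map for $(a_n,\eps)$ and $w_n$ is $\eps$-admissible for $O_n$.
\end{definition}

\begin{remark}
(i) One can think of $d$ lanes ordered by speed, each carrying one number. A larger number may always change into a faster lane. The opposite change requires lanes of nearly equal speed, or an admissible permutation at the end of a period.

(ii) Translations, moves and permutations are nonexpansive for $|\cdot|$. Hence errors made at different times at most add up.

(iii) By Gaussian elimination, every invertible matrix lies in exactly one \emph{Bruhat cell} $\cL w\cR$, which is determined by the ranks of its upper left corners. In particular, its $k$-th leading principal minor is nonzero if and only if $w[k]=[k]$. Likewise, every invertible matrix lies in some set $\cR\pi\cR$.
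\end{remark}

For $I,J\subset[d]$ of equal size, write $I\preceq J$ if $\#(I\cap[m])\ge\#(J\cap[m])$ for all $m$. We call $m\in[d-1]$ a \emph{cut} of $(a,\eps)$ if $a_m-a_{m+1}>1/\eps$.

\begin{lemma}\label{bruhat}
Let $\pi,\tilde\pi$ be permutations such that
\begin{equation}\label{tableau}
  \#(\tilde\pi[k]\cap[m])\ge\#(\pi[k]\cap[m])
\end{equation}
for all $k\in[d]$ and all cuts $m$. Then a composition of at most $3d^2$ moves takes $\pi s$ to $\tilde\pi s$ for every decreasing $s$.
\end{lemma}

\begin{proof}
The cuts divide $[d]$ into blocks, and every permutation within the blocks is a composition of at most $d^2$ moves (M2). We may therefore assume that $\pi^{-1}$ and $\tilde\pi^{-1}$ are increasing on each block. If $m_0\le m\le m_1$, where $\{m_0+1,\dots,m_1\}$ is a block, then
\[
  \#(\pi[k]\cap[m])=\min\big\{\#(\pi[k]\cap[m_0])+m-m_0,\ \#(\pi[k]\cap[m_1])\big\}\,,
\]
and likewise for $\tilde\pi$. So \eqref{tableau} holds for all $k$ and $m$. By Ehresmann's criterion for the Bruhat order \cite[Chapter~2]{BjB}, $\tilde\pi$ is obtained from $\pi$ in at most $d^2$ steps, each of which interchanges two values $\pi(k)>\pi(l)$ of the current permutation with $k<l$. Since $s_k\ge s_l$, such a step acts on $\pi s$ as the move (M1) with $i=\pi(l)$ and $j=\pi(k)$.
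\end{proof}

\begin{lemma}\label{admiss}
The following statements hold.
\begin{itemize}
\item[(i)] The identity is always $\eps$-admissible. There is $K=K(d,\eps)$ such that, whenever $w$ is $\eps$-admissible for $O$, we have $\|O-LwR\|<2\eps$ for some $K$-bounded $L\in\cL$ and $R\in\cR$.
\item[(ii)] If $m<d$ and $O_{[m],[m]}$ has a singular value less than $\eps$, then the transposition of $m$ and $m+1$ is $\eps$-admissible for $O$.
\item[(iii)] There is $n_d\in\N$ with the following property for all sufficiently small $\eps$. For all $O,F\in\Od$, there are a permutation $\pi$, a permutation $w$ that is $\eps$-admissible for $O$, and sets $I_k\preceq w\pi[k]$ such that
\[
  |\det F_{\pi[k],[k]}|\ge\eps^{n_d}\qandq|\det(OF)_{I_k,[k]}|\ge\eps^{n_d}\fa k\in[d]\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The cell $\cL\cR$ is dense. For each $w$, take a finite $\eps$-net in the set of all $O$ for which $w$ is $\eps$-admissible, and choose $L$ and $R$ for each point of the net.

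(ii) Let $w$ be the transposition. Choose a unit vector $x\in\R^m$ with $x_m\ne0$ and $\|O_{[m],[m]}x\|<\eps$. Then $O$ has distance less than $\eps$ from the linear space $\{G:G_{[m],[m]}x=0\}$. This space contains $wR$ for any $R\in\cR$ that maps $(x,0)$ to the $m$-th unit vector. Hence, on a dense subset of it, the $m$-th leading principal minor is the only one that vanishes. This subset lies in $\cL w\cR$.

(iii) Write $O=LwR$ and $F=R_1\pi R_2$ with $L\in\cL$ and $R,R_1,R_2\in\cR$. The minors of $F$ and of $RF$ with rows $\pi[k]$ and columns $[k]$ are nonzero. So the minor of $L^{-1}OF=wRF$ with rows $J:=w\pi[k]$ and columns $[k]$ is nonzero. By the Cauchy--Binet formula, there is a set $I_k$ with $\det(L^{-1})_{J,I_k}\ne0$ and $\det(OF)_{I_k,[k]}\ne0$. Since $L^{-1}$ is lower triangular, $I_k\preceq J$.

On a neighborhood of $(O,F)$, the permutation $w$ remains $\eps$-admissible and the chosen minors stay away from zero. By compactness, the assertion holds with some $c\in(0,1]$ in place of $\eps^{n_d}$. The supremum of these $c$ is a positive function of $\eps$, and it is semialgebraic by the Tarski--Seidenberg theorem. Such a function exceeds a power of $\eps$ near zero \cite[Chapter~2]{BCR}.
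\end{proof}

\section{Exchange Theorem}\label{sec4}

We show in this section that the exchange process describes all small perturbations of \eqref{eq}, and nothing else.

\begin{theorem}[Exchange Theorem]\label{main}
Let $d\in\N$, $M\ge1$ and $\delta\in(0,1)$. There is $\eps_0>0$, and for each $\eps\le\eps_0$ there is $T_0>0$, such that for each $T\ge T_0$ there is $\rho>0$ with the following properties for all $A\in\cB$ with $\|A\|\le M$.
\begin{itemize}
\item[(i)] Let $(v_n)$ be an $(\eps,T)$-sequence of $A$, and let $Z=V_0e^{v_0}$. Then there is $Q\in\cB$ with $\|Q\|\le\delta$ such that
\begin{equation}\label{track}
  \big|\sigma\big(X_{A+Q}(nT)Z\big)-v_n^\downarrow\big|\le\delta nT\fa n\in\N_0\,.
\end{equation}
If $v_0$ is decreasing, the same is true for $Z=Fe^{v_0}$ with any given $F\in\Od$.
\item[(ii)] For all $Q\in\cB$ with $\|Q\|\le\rho$ and all $Z\in\R^{d\times d}$, there is an $(\eps,T)$-sequence of $A$ with increasing $v_0$ that satisfies \eqref{track}.
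\end{itemize}
\end{theorem}

\subsection{Every exchange sequence is realized by a perturbation}

We need two kinds of perturbations. The first will be called a \emph{kick}.

\begin{lemma}\label{kick}
Let $T\ge1$ and $\|G-\Id\|\le\frac12$. Each of the matrices $X_A(T)G$ and $GX_A(T)$ equals $X_{A+Q}(T)$ for some $Q$ on $[0,T]$ with $\|Q\|\le2e^{2\|A\|}\|G-\Id\|$.
\end{lemma}

\begin{proof}
Put $G(t):=\Id+t(G-\Id)$. On $[0,1]$, the function $X_A(t)G(t)$ is a fundamental matrix for $A+Q$ with $Q(t)=X_A(t)(G-\Id)G(t)^{-1}X_A(t)^{-1}$. Put $Q=0$ on $(1,T]$. For the second matrix, use $X_A(t,T)G(t-T+1)X_A(T)$ on $[T-1,T]$.
\end{proof}

We put $\kappa:=\delta e^{-2(M+1)}/128$. For an equation bounded by $M+1$, a kick with $\|G-\Id\|\le8\kappa$ then has norm at most $\delta/8$.

By a \emph{flag} we mean a complete flag of subspaces. The next lemma says that any flag can be steered onto an unperturbed orbit that starts near any other flag.

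\begin{lemma}\label{steer}
For $d\in\N$, $M\ge1$ and $\delta,\eta\in(0,1)$, the following holds for all sufficiently large $\tau$. If $\|A\|\le M$ and $f,f'$ are flags in $\R^d$, then there are $Q$ on $[0,\tau]$ with $\|Q\|\le\delta$ and a matrix $G$ with $\|G-\Id\|\le\eta$ such that
\[
  X_{A+Q}(\tau)f'=X_A(\tau)Gf\,.
\]
\end{lemma}

\begin{proof}
It suffices to find one such $\tau$, since $Q$ can be extended by zero. We use induction on $d$, the case $d=1$ being trivial. Choose $\tau_1\ge1$ with $3e^{-\delta\tau_1/2}\le\kappa^2\eta$, and put $X:=X_A(\tau_1)$. Let the unit vectors $x$ and $y$ span the lines of $f$ and $f'$.

Take a unit vector $z$ with $\|Xz\|=\|X\|$. For a suitable sign, the vector $x_0:=x\pm\frac\eta3z$ satisfies $\|Xx_0\|\ge\frac\eta3\|X\|$, and $x_0=G_1x$ with $\|G_1-\Id\|\le\frac\eta3$. Let $P(t)$ be the orthogonal projection onto the line through $X_A(t)x_0$, and put $Y:=X_{A+\delta P/2}(\tau_1)$ and $\ell:=\R Xx_0$. Then $Yx_0=e^{\delta\tau_1/2}Xx_0$, and by variation of constants, $Y-X$ has its range in $\ell$. For a suitable sign, $y_0:=y\pm\kappa x_0$ therefore satisfies
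\[
  \|Yy_0\|\ge\kappa e^{\delta\tau_1/2}\tfrac\eta3\|X\|\ge\|X\|/\kappa\qandq\dist(Yy_0,\ell)=\dist(Xy,\ell)\le\|X\|\,.
\]
So the sine of the angle between $Yy_0$ and $\ell$ is at most $\kappa$. Add to $\delta P/2$ a kick that takes $y$ to $y_0$ and a kick that rotates $Yy_0$ into $\ell$. This gives $Q$ on $[0,\tau_1]$ such that the flags $X_{A+Q}(\tau_1)f'$ and $XG_1f$ both begin with $\ell$.

For $t\ge\tau_1$, use a Perron transformation whose first column spans $X_A(t,\tau_1)\ell$. Apply the induction hypothesis to the lower right block of size $d-1$ and the two flags induced on $\ell^\perp$, with $e^{-2M\tau_1}\eta/3$ in place of $\eta$. Extend the resulting perturbation by zero, and extend the resulting matrix by the identity on $\ell$ to a matrix $G_2$. The assertion follows with $G:=X^{-1}G_2XG_1$.
\end{proof}

We now realize a single period map, with prescribed directions at both ends.

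\begin{lemma}\label{period}
Given $d,M,\delta,\eps$ and $K\ge1$, the following holds for all sufficiently large $T$. Let $\|A\|\le M$, let $X_A(T)=Ue^aV^\rT$ be a singular value decomposition, and let $\Phi$ be a period map for $(a,\eps)$. Let $v\in\cV$, and let $L\in\cL$ and $R\in\cR$ be $K$-bounded. Then there are $Q$ on $[0,T]$ with $\|Q\|\le3\delta/4$ and an $e^{\delta T/2}$-bounded matrix $W$ such that
\[
  X_{A+Q}(T)\,VLe^v=UR^{-1}e^{\Phi(v)}W\,.
\]
\end{lemma}

\begin{proof}
We show that for every $\Gamma\ge1/\eps$, there is $\Gamma'>\Gamma$ such that the assertion holds for large $T$, provided that no difference $a_i-a_{i+1}$ lies in $(\Gamma,\Gamma']$. This suffices: iterating $\Gamma\mapsto\Gamma'$ from $1/\eps$ gives $d$ disjoint intervals, and one of them contains none of the $d-1$ differences.

Divide $[d]$ into \emph{blocks} at the places where $a_i-a_{i+1}>\Gamma'$. Let $\bar a$ be constant on each block and equal there to the first entry of $a$ in that block. Then $0\le\bar a_i-a_i\le d\Gamma$ and $|\bar a|\le MT$. In this proof, a matrix is called \emph{bounded} if it is $C$-bounded with $C$ depending only on $d,M,\delta,K,\Gamma$, and not on $\Gamma'$ or $T$. The symbol $o(1)$ refers to $\Gamma'\to\infty$ with these five parameters fixed, uniformly in all other data.

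\emph{Step 1. We simplify the period map.} Put $\theta:=\delta/(8M)$. Replace the velocity $a$ by $\bar a$, and advance all moves scheduled after time $1-\theta$ to time $1-\theta$, keeping their order. By nonexpansiveness, this changes $\Phi(v)$ by at most $d\Gamma+2\theta MT$.

Along the new trajectory of $v$, every move acts as the identity or as a transposition. Transpositions within a block, which include all moves (M2), commute with the translations. They can be postponed to the end by relabelling within the blocks. Each remaining transposition interchanges entries $u_i<u_j$ of the current vector $u$, where $i<j$ lie in different blocks. We call this a \emph{proper exchange}. The number of pairs $i<j$ in different blocks with $u_i<u_j$ drops at every proper exchange, and it does not grow under translation. Consequently,
\begin{equation}\label{simplified}
  |\pi v'-\Phi(v)|\le d\Gamma+\delta T/4\,,
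\end{equation}
where the permutation $\pi$ preserves the blocks, and $v'$ is obtained from $v$ in unit time with velocity $\bar a$ and at most $d^2$ proper exchanges, all made by time $1-\theta$.

\emph{Step 2. We realize the proper exchanges.} Suppose that $u$ is obtained from $v$ in time $t$ with velocity $\bar a$ and $m$ proper exchanges. We claim that for every $\eta\in(0,1)$,
\begin{equation}\label{fold}
  e^{t\bar a}Ne^v=L'e^uW'\,,
\end{equation}
where $\|N-\Id\|\le\eta$, $L'\in\cL$, and $L'$ and $W'$ are $C(d,m,\eta)$-bounded.

The case $m=0$ is trivial. A further translation for time $s$ only replaces $L'$ by $e^{s\bar a}L'e^{-s\bar a}$. So assume that \eqref{fold} holds with $\eta/3$ in place of $\eta$, and let $\tilde u$ arise from $u$ by a proper exchange of $u_i<u_j$. For $c>0$, $x=e^{u_i}$ and $y=e^{u_j}$, we have
\[
  \begin{pmatrix}1&c\\0&1\end{pmatrix}\begin{pmatrix}x&0\\0&y\end{pmatrix}
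  =\begin{pmatrix}1&0\\1/c&1\end{pmatrix}\begin{pmatrix}y&0\\0&x\end{pmatrix}\begin{pmatrix}x/y&c\\-1/c&0\end{pmatrix}.
\]
Placed in the coordinates $i$ and $j$, this reads $Ee^u=L''e^{\tilde u}W''$, where $\|E-\Id\|=c$, and $L''\in\cL$ and $W''$ are $(1+c+1/c)$-bounded. If $c$ is small in terms of the bound for $L'$, we can factor $L'EL'^{-1}=L_1^{-1}R_1$ with $L_1\in\cL$ and $R_1\in\cR$ within $\eta/(3d)$ of $\Id$. Then
\[
  e^{t\bar a}\big(e^{-t\bar a}R_1e^{t\bar a}\big)Ne^v=R_1L'e^uW'=L_1L'Ee^uW'=(L_1L'L'')\,e^{\tilde u}\,(W''W')\,.
\]
Since $\|e^{-t\bar a}R_1e^{t\bar a}-\Id\|\le\eta/3$, the claim follows by induction.

We use \eqref{fold} with $t=1-\theta$, $u=v'-\theta\bar a$ and $\eta=\kappa/K^2$, and obtain
\[
  e^aLNe^v=e^{a-\bar a}\big(e^{\bar a}Le^{-\bar a}\big)\big(e^{\theta\bar a}L'e^{-\theta\bar a}\big)e^{v'}W'\,.
\]
The two matrices in parentheses differ by $o(1)$ from the block diagonal parts of $L$ and $L'$. Hence
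\begin{equation}\label{step2}
  e^aLNe^v=JDe^{v'}W'\,,
\end{equation}
where $J=\Id+o(1)$, and $D$ is block diagonal and bounded.

\emph{Step 3. We correct the directions within the blocks.} In each block, let $f_0$ be the coordinate flag that lists the coordinates in order of decreasing $v'_i$. Let $R_0$ be the block diagonal part of $R$. Triangularize \eqref{eq} by the Perron transformation with $F(T)=U$. Apply Lemma~\ref{steer}, backwards in time from $T$, to each diagonal block. We do so with $\delta/2$ in place of $\delta$, with $\eta=\kappa e^{-d\Gamma}$, and with the flags $f=Df_0$ and $f'=R_0^{-1}\pi f_0$.

This gives a number $\tau$ independent of $\Gamma'$ and $T$, a perturbation $Q_1$ supported in $[T-\tau,T]$ with $\|Q_1\|\le\delta/2$, and a block diagonal $G$ with $\|G-\Id\|\le\kappa e^{-d\Gamma}$. The matrix
\[
  H:=U^\rT X_{A+Q_1}(T,T-\tau)X_A(T-\tau,T)U
\]
is bounded and block upper triangular, and its block diagonal part $H_0$ satisfies $H_0Gf=f'$ in each block. Note that $X_{A+Q_1}(T)=UHe^aV^\rT$.

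The bounded block diagonal matrix $S:=\pi^{-1}R_0H_0GD$ preserves the flags $f_0$. By \eqref{absorb}, $Se^{v'}=e^{v'}S'$ with bounded $S'$. The matrix $P:=H^{-1}R^{-1}R_0H_0$ is bounded and block upper triangular, and its diagonal blocks are identity matrices. Thus
\begin{equation}\label{step3}
  e^{-a}Pe^a=\Id+o(1)\qandq HPGD=R^{-1}\pi S\,.
\end{equation}

\emph{Step 4. We add two kicks.} Define
\[
  G_0:=(e^{-a}Pe^a)(e^{-a}Ge^a)(LNL^{-1})\qandq G_1:=(HPG)J^{-1}(HPG)^{-1}\,.
\]
Fix $\Gamma'$ so large that $G_1$ and the first factor of $G_0$ are within $\kappa$ of $\Id$. The other two factors of $G_0$ are within $\kappa$ of $\Id$ by construction. By Lemma~\ref{kick}, there is $Q$ with $\|Q\|\le3\delta/4$ and $X_{A+Q}(T)=UG_1He^aG_0V^\rT$. From \eqref{step2} and \eqref{step3}, we get
\[
  G_1He^aG_0Le^v=G_1HPG\,JDe^{v'}W'=HPGDe^{v'}W'=R^{-1}e^{\pi v'}\pi S'W'\,.
\]
In view of \eqref{simplified}, this proves the assertion for large $T$.
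\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(i)]
Let $\eps\le\kappa$ and take $K$ from Lemma~\ref{admiss}~(i). Let $T$ be so large that Lemma~\ref{period} applies and $\ln(dK)\le\delta T/4$. Put $L_0:=\Id$, and choose $K$-bounded $L_{n+1}\in\cL$ and $R_n\in\cR$ with $\|O_n-L_{n+1}w_nR_n\|<2\eps$.

On $[nT,(n+1)T]$, apply Lemma~\ref{period} to $\Phi_n,v_n,L_n,R_n$. Then kick from the left by $V_{n+1}L_{n+1}w_nR_nU_n^\rT$, which is within $2\eps$ of $\Id$. The resulting perturbation has norm at most $7\delta/8$, and by induction,
\[
  X_{A+Q}(nT)V_0L_0e^{v_0}=V_nL_ne^{v_n}W_n
\]
with an $e^{\delta nT/2}$-bounded $W_n$. This implies \eqref{track}.

If $v_0$ is decreasing and $F\in\Od$, choose instead $K$-bounded $L_0\in\cL$ and $R\in\cR$ with $\|V_0^\rT F-L_0R\|<2\eps$. One more kick in the first period replaces $Fe^{v_0}$ by $V_0L_0Re^{v_0}$. By \eqref{absorb}, this equals $V_0L_0e^{v_0}R'$ with a $dK$-bounded $R'$, and \eqref{track} follows as before.
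\end{proof}

\subsection{Every perturbation follows an exchange sequence}

For an invertible matrix $Y$ and $I\subset[d]$, let $p_Y(I)$ be the logarithm of the volume spanned by the rows of $Y$ with indices in $I$. These volumes are the lengths of the rows of the exterior powers of $Y$, so
\begin{equation}\label{volumes}
  0\le\sigma_1(Y)+\dots+\sigma_k(Y)-\max_{\#I=k}p_Y(I)\le d\,.
\end{equation}
A set $I$ with $k$ elements is called \emph{$C$-large} for $Y$ if
\[
  p_Y(I)\ge\sigma_1(Y)+\dots+\sigma_k(Y)-C\,.
\]
Roughly speaking, a large set consists of the lanes that carry the $k$ largest singular values.

\begin{lemma}\label{follow}
There are constants $c_d$ and $N_d$ with the following property. Let $a$ be decreasing, let $Y$ be invertible, and let $C\ge1$ satisfy $c_d\eps C\le1$. Let $\pi,\pi'$ be permutations such that for every $k\in[d]$, some set $I_k\preceq\pi[k]$ is $C$-large for $Y$, and $\pi'[k]$ is $C$-large for $e^aY$. Then there is a period map $\Phi$ for $(a,\eps)$ with at most $N_d$ moves such that
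\[
  \big|\Phi\big(\pi\sigma(Y)\big)-\pi'\sigma(e^aY)\big|\le c_d\big(1+\eps C|a|\big)\,.
\]
\end{lemma}

\begin{proof}
We write $I-i+j$ for $(I\setminus\{i\})\cup\{j\}$.

\emph{Step 1. We replace $p_Y$ by a function with an exact exchange property.} We claim that there is a real function $q$ on the subsets of $[d]$, with $q(\emptyset)=0$ and $|q-p_Y|\le c_d$, such that whenever $\#I\le\#J$ and $i\in I\setminus J$,
\begin{equation}\label{exchange}
  q(I)+q(J)\le q(I-i+j)+q(J-j+i)\quad\text{for some }j\in J\setminus I\,.
\end{equation}
For $F\in\Od$ and nonempty $I$, put $\Delta_I:=\det(YF)_{I,[\#I]}$. If $F$ is distributed according to Haar measure, then the law of $|\Delta_I|e^{-p_Y(I)}\in[0,1]$ depends only on $d$ and $\#I$, and it has no atom at zero. So we can fix $F$ such that $\ln|\Delta_I|$ is within $c_d$ of $p_Y(I)$ for all $I$.

Restrict the rows of $YF$ to the first $\#J$ columns, and express row $i$ by the rows in $J$ using Cramer's rule. Substituting this into $\Delta_I$ gives the Pl\"ucker relation
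\[
  \Delta_I\Delta_J=\sum_{j\in J\setminus I}\pm\Delta_{I-i+j}\,\Delta_{J-j+i}\,.
\]
Thus $I\mapsto\ln|\Delta_I|$ satisfies \eqref{exchange} up to an error $\ln d$. Fixing a suitable $j$ for every triple $(I,J,i)$ turns \eqref{exchange} into one of finitely many homogeneous systems of linear inequalities. By Hoffman's theorem \cite{Ho}, the distance of a point from the solution set of a consistent system of linear inequalities is at most a constant, depending only on the system, times the largest violation. This proves the claim.

For $x\in\R^d$, put $q_x(I):=q(I)+\sum_{i\in I}x_i$. This function also satisfies \eqref{exchange}. Let
\[
  \phi_k(x):=\max_{\#I=k}q_x(I)\qandq s_k(x):=\phi_k(x)-\phi_{k-1}(x)\,,
\]
and call a set attaining $\phi_k(x)$ a \emph{$k$-maximizer at $x$}. Applying \eqref{volumes} to $e^xY$, we get
\begin{equation}\label{sx}
  |s(x)-\sigma(e^xY)|\le c_d\fa x\in\R^d\,.
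\end{equation}
Subtracting $c_d(\#I)^2$ from $q(I)$ does not affect \eqref{exchange}. We may therefore assume that $s(x)$ is decreasing for all $x$.

\emph{Step 2. Maximizers move towards the faster lanes.} Let $z\in\R^d$ satisfy $z_i>z_j$ for all $i\le m<j$. We claim that
\begin{equation}\label{mono}
  \#(J\cap[m])\ge\#(I\cap[m])
\end{equation}
whenever $I$ is a $k$-maximizer at $x$ and $J$ is a $k$-maximizer at $x+z$.

First let $I\ne J$ be $k$-maximizers at the same point, and let $J$ have the largest sum $\sum_{j\in J}z_j$ among all $k$-maximizers there. Take $i\in I\setminus J$ and $j$ as in \eqref{exchange}. Both new sets are $k$-maximizers, so $z_j\ge z_i$. Hence passing from $I$ to $I-i+j$ does not reduce the number of elements in $[m]$. Repeating this until we reach $J$ proves \eqref{mono} in this situation. By symmetry, \eqref{mono} also holds for two $k$-maximizers at the same point if $I$ has the smallest sum.

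Along the segment $x+tz$, the set of $k$-maximizers changes only finitely often. The maximizers just after any time $t$ are those at time $t$ with the largest sum, and the maximizers just before $t$ are those with the smallest sum. The claim follows.

\emph{Step 3. We follow the maximizers.} Choose a strictly decreasing $a'$ with $|a'-a|\le1$ whose subset sums are pairwise distinct. Apart from at most $4^d$ \emph{exceptional} values of $t$, the $k$-maximizer at $ta'$ is unique for every $k$. These maximizers are nested, since otherwise \eqref{exchange} would produce further ones. So they are the sets $\pi_t[k]$ for a permutation $\pi_t$. Put
\[
  v(t):=\pi_t\,s(ta')\,.
\]
Between exceptional values, $\pi_t$ is constant and $s_k(ta')$ has derivative $a'_{\pi_t(k)}$, so $\dot v=a'$. At an exceptional value $t$, we have $\pi_{t+}[k]\preceq\pi_{t-}[k]$ for all $k$ by Step~2. By Lemma~\ref{bruhat}, the jump of $v$ at $t$ is achieved by at most $3d^2$ moves.

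\emph{Step 4. We match the two ends.} By hypothesis, there is $C'\in[1,c_dC]$ with
\[
  q(I_k)\ge\phi_k(0)-C'\qandq q_{a'}(\pi'[k])\ge\phi_k(a')-C'\fa k\in[d]\,.
\]
Let $1_I\in\R^d$ be the indicator vector of $I$. Then $I_k$ is a $k$-maximizer at $C'1_{I_k}$, and $\pi'[k]$ is a $k$-maximizer at $a'+C'1_{\pi'[k]}$. We may assume that $6\eps C'\le1$. Choose $\theta\in(2\eps C',3\eps C')$ such that $\theta$ and $1-\theta$ are not exceptional. For every cut $m$,
\[
  \theta(a'_m-a'_{m+1})>\theta(1/\eps-2)>C'\,.
\]
So Step~2 applies to $z=\theta a'-C'1_{I_k}$ and to $z=\theta a'+C'1_{\pi'[k]}$. It gives
\begin{align*}
  \#(\pi_\theta[k]\cap[m])&\ge\#(I_k\cap[m])\ge\#(\pi[k]\cap[m])\,,\\
  \#(\pi'[k]\cap[m])&\ge\#(\pi_{1-\theta}[k]\cap[m])\,.
\end{align*}
Lemma~\ref{bruhat} provides moves leading from $\pi$ to $\pi_\theta$, and from $\pi_{1-\theta}$ to $\pi'$.

Let $\Phi$ perform the former at time $\theta$, the latter at time $1-\theta$, and the moves of Step~3 in between. With velocity $a'$, this schedule would take $\pi s(\theta a')$ at time $\theta$ exactly to $\pi's((1-\theta)a')$ at time $1-\theta$. Now use \eqref{sx}, the nonexpansiveness of the moves and of $x\mapsto\sigma(e^xY)$, and $|a'-a|\le1$. It follows that $\Phi(\pi\sigma(Y))$ is within $4\theta|a|+c_d$ of $\pi'\sigma(e^aY)$.
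\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(ii)]
Put $C:=\ln(2\eps^{-n_d})+d$, so that $\eps C\to0$ as $\eps\to0$. Choose first $\eps$ small and then $T$ large, such that Lemmas~\ref{admiss}~(iii) and~\ref{follow} apply and
\[
  c_d(1+\eps CMT)+1\le\delta T\,.
\]
Suppose first that $Z$ is invertible, and put $Y_n:=V_n^\rT X_{A+Q}(nT)Z$. Then $Y_{n+1}=O_n'e^{a_n}Y_n$, where $\|O'_n-O_n\|\to0$ as $\|Q\|\to0$, uniformly in $n$ and $A$. Choose $\rho$ so small that $O'_n$ is $2$-bounded, and that for every $F\in\Od$, corresponding minors of $O_n'F$ and $O_nF$ differ by at most $\eps^{n_d}/2$.

Take a singular value decomposition $e^{a_n}Y_n=Fe^sF'^\rT$. Lemma~\ref{admiss}~(iii) for $(O_n,F)$ gives permutations $\pi_n'$ and $w_n$, and sets $I_k\preceq w_n\pi_n'[k]$. For every invertible $G$ and every set $I$ with $k$ elements,
\[
  p_{Ge^sF'^\rT}(I)\ge s_1+\dots+s_k+\ln|\det G_{I,[k]}|\,.
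\]
Also, $|\sigma(Y_{n+1})-s|\le1$. Taking $G=F$ and $G=O_n'F$, we see that $\pi'_n[k]$ is $C$-large for $e^{a_n}Y_n$, and that $I_k$ is $C$-large for $Y_{n+1}$.

Put $\pi_{n+1}:=w_n\pi_n'$. Let $\pi_0$ reverse the order of $[d]$, so that $I\preceq\pi_0[k]$ for every set $I$ with $k$ elements. Then Lemma~\ref{follow} applies to $a_n,Y_n,\pi_n,\pi_n'$ for every $n\in\N_0$, where we use \eqref{volumes} for $n=0$. It gives period maps $\Phi_n$ with
\[
  \big|w_n\Phi_n\big(\pi_n\sigma(Y_n)\big)-\pi_{n+1}\sigma(Y_{n+1})\big|\le\delta T\,.
\]
Define $v_0:=\pi_0\sigma(Z)$ and $v_{n+1}:=w_n\Phi_n(v_n)$. By nonexpansiveness, $|v_n-\pi_n\sigma(Y_n)|\le\delta nT$, which implies \eqref{track}.

If $Z$ is singular, approximate it by invertible matrices. Each $\Phi_n$ has at most $N_d$ moves. Along a diagonal subsequence, the permutation $w_n$ and the list of moves of $\Phi_n$ are therefore eventually constant for each $n$, and the times of the moves converge. The exchange sequences then converge termwise in $\cV$ to an $(\eps,T)$-sequence, and \eqref{track} passes to the limit.
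\end{proof}

\section{Minimal exponents}\label{sec5}

For $k\in[d]$, define
\[
  m_k(\eps,T):=\inf\,\limsup_{n\to\infty}\frac1{nT}\max_{i\in[d]}(v_n)_i\,,
\]
where the infimum is taken over all $(\eps,T)$-sequences of $A$ that start at the vector $v_0=(-\infty,\dots,-\infty,0,\dots,0)$ with $k$ zeros. This number depends only on the singular values of the unperturbed equation over the periods, and on the finite lists of admissible permutations.

\begin{theorem}[Formula for the minimal exponents]\label{minimal}
For every $d\in\N$, $A\in\cB$ and $k\in[d]$,
\[
  \chi_k^{\min}(A)=\lim_{\eps\to0}\,\limsup_{T\to\infty}m_k(\eps,T)=\lim_{\eps\to0}\,\liminf_{T\to\infty}m_k(\eps,T)\,.
\]
\end{theorem}

\begin{proof}
Let $\delta,\eps,T,\rho$ be as in Theorem~\ref{main}. It suffices to show that
\[
  \inf_{\|Q\|\le\delta}\chi_k(A+Q)-\delta\le m_k(\eps,T)\le\inf_{\|Q\|\le\rho}\chi_k(A+Q)+\delta\,,
\]
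since the right-hand side is at most $\chi_k^{\min}(A)+\delta$. As the coefficients are bounded, Lyapunov exponents can be computed along the times $nT$. The first inequality follows from Theorem~\ref{main}~(i), because $V_0e^{v_0}$ has rank $k$. For the second, apply Theorem~\ref{main}~(ii) to the orthogonal projection $Z$ onto a subspace at which the minimum defining $\chi_k(A+Q)$ is attained.
\end{proof}

In particular, $\chi_k$ is lower semi-continuous at $A$ if and only if $\chi_k(A)$ equals this limit. Subtracting small multiples of $\Id$, we also obtain the following criterion.

\begin{corollary}[Stabilization by small perturbations]
Equation \eqref{eq} can be made exponentially stable by arbitrarily small perturbations if and only if $\lim_{\eps\to0}\limsup_{T\to\infty}m_d(\eps,T)\le0$.
\end{corollary}

The formula is variational, and it treats one exponent at a time. The following example shows how it is evaluated. It also shows that the answer depends on the arrangement of a set of times of density zero.

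\begin{example}
Let $\beta>1$ and $A(t)=\diag(\alpha(t),0,\dots,0)$, where $\alpha=0$ on the \emph{pauses} $[\beta^j,\beta^j+j]$, $j\in\N$, and $\alpha=1$ elsewhere. Then $\chi_d(A)=1$, and we claim that
\begin{equation}\label{value}
  \chi_d^{\min}(A)=\big(1+\beta^{-1}+\dots+\beta^{1-d}\big)^{-1}\,.
\end{equation}
Let $T>1/\eps$ and $U_n=V_n=\Id$, so that only the identity is admissible. In a period that meets no pause, only the first entry of $v$ grows, and no move increases the decreasing rearrangement of the other entries. In a period inside a pause, every permutation is possible.

Consider an $(\eps,T)$-sequence with $v_0=0$ and upper growth rate $m$, and put $s(j):=v^\downarrow_n$ for $n=\lfloor\beta^j/T\rfloor$. The above shows that $s_{i+1}(j+1)\le s_i(j)+O(j)$. Hence $s_i(j)\le(m+o(1))\beta^{j-i+1}$. Since $\sum_is_i(j)=(1+o(1))\beta^j$, the rate $m$ is at least the right-hand side of \eqref{value}. Equality is attained by shifting the entries cyclically once in every long pause.
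\end{example}

\section{Sacker--Sell spectrum under perturbations}\label{sec6}

Let $M\ge\max\{1,\|A\|\}$, and let $\cK_M$ be the closed ball of radius $M$ in $L^\infty(\R,\R^{d\times d})$ with the weak$^*$ topology. It is compact and metrizable, the translations form a continuous flow on it, and $(t,\omega)\mapsto X_\omega(t)$ is continuous \cite{JPS}. Extend $A$ by zero to $\R$. Let $\Omega(A)$ be the set of limit points of $A(\cdot+t)$ as $t\to\infty$, and let $\cE(A)$ be the set of ergodic invariant probability measures on $\Omega(A)$. The Lyapunov exponents of $\mu\in\cE(A)$ form the decreasing vector
\[
  \lambda(\mu):=\lim_{t\to\infty}\frac1t\int\sigma\big(X_\omega(t)\big)\,\rmd\mu(\omega)\,.
\]

\begin{definition}[Dominated indices]
The set $D(\mu)$ consists of $0$, $d$, and all $m\in[d-1]$ for which there are $\alpha,K>0$ with
\begin{equation}\label{dom}
  \sigma_m\big(X_\omega(t)\big)-\sigma_{m+1}\big(X_\omega(t)\big)\ge\alpha t-K\fa t\ge0\text{ and }\omega\in\supp\mu\,.
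\end{equation}
The polytope $\Pi(\mu)$ consists of all decreasing $y\in\R^d$ such that
\[
  y_1+\dots+y_m\le\lambda_1(\mu)+\dots+\lambda_m(\mu)\fa m\in[d]\,,
\]
with equality for $m\in D(\mu)$.
\end{definition}

We use two theorems of Bochi and N.~Gourmelon \cite{BG}. First, \eqref{dom} is equivalent to the existence of a continuous invariant dominated (that is, exponentially separated) splitting over $\supp\mu$ whose faster bundle has dimension $m$. Second, suppose that all members of a compact set of invertible matrices map the nonzero vectors of a cone $\{(x',x'')\in\R^m\times\R^{d-m}:\|x''\|\le c\|x'\|\}$ into its interior. Then $\sigma_m-\sigma_{m+1}\ge\alpha n-K$ on all products of $n$ members, for some $\alpha,K>0$.

\subsection{Attainable uniform growth rates}

Applying the construction of the Bohl spectrum \cite{DPR} to all singular values at once, we define
\[
  \Svec(A):=\Big\{\lim_{n\to\infty}\tfrac1{t_n-s_n}\,\sigma\big(X_A(t_n,s_n)\big):\ t_n-s_n\to\infty\text{ and the limit exists}\Big\}\,.
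\]

\begin{theorem}[Attainable uniform growth rates]\label{uniform}
Let $A\in\cB$, and let $\cC\subset\R^d$ be a nonempty closed convex set of decreasing vectors. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\cC\cap\Pi(\mu)\ne\emptyset$ for all $\mu\in\cE(A)$.
\item[(ii)] For every $\delta>0$, there is $Q$ with $\|Q\|\le\delta$ such that, after a Perron transformation of $A+Q$, the averages of the diagonal on all sufficiently long intervals are within $\delta$ of $\cC$.
\item[(iii)] For every $\delta>0$, there is $Q$ with $\|Q\|\le\delta$ such that all points of $\Svec(A+Q)$ are within $\delta$ of $\cC$.
\end{itemize}
In (iii), the equation $A+Q$ can be taken to be integrally separated.
\end{theorem}

If $\cC$ contains all decreasing vectors, this is Millionshchikov's theorem on the density of integral separation \cite{Mi2}. Before the proof, we treat a single measure. The lemma is a variant of the mixing results in \cite{BV,BB} in which the initial frame is arbitrary.

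\begin{lemma}\label{local}
Let $\mu\in\cE(A)$, $y\in\Pi(\mu)$ and $\delta\in(0,1)$. For $\mu$-almost every $\omega$, there is $t\ge1/\delta$ such that for every $F\in\Od$, some $Q$ with $\|Q\|\le\delta$ satisfies
\[
  \Big|\frac1t\,h\big(X_{\omega+Q}(t)F\big)-y\Big|<4\delta\,.
\]
\end{lemma}

\begin{proof}
Take $\eps$ and $T$ as in Theorem~\ref{main}, with $e^{-1/\eps}\le\eps^2/16$. We may assume that $\frac1T\int\sigma(X_\omega(T))\,\rmd\mu$ is within $\delta$ of $\lambda(\mu)$. We may also assume that translation by $T$ is ergodic for $\mu$, since this excludes only countably many $T$. Let $a_n$ and $O_n$ be the data of the equation $\omega$.

\emph{Step 1. Transpositions at non-dominated indices are frequently available.} Let $m\in[d-1]\setminus D(\mu)$. Let $\cG_m$ be the set of all $\omega$ for which $m$ fails to be a cut of $(a_0,\eps)$ or of $(a_1,\eps)$, or else $(O_0)_{[m],[m]}$ has a singular value less than $\eps$. If $m$ is a cut of both, the singular values of this corner do not depend on the chosen decompositions, so $\cG_m$ is a well-defined Borel set. For $\omega\in\cG_m$, the transposition of $m$ and $m+1$ can be performed within the first two periods, by (M2) or Lemma~\ref{admiss}~(ii).

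Suppose that $\mu(\cG_m)=0$. Then there is $\omega$ whose forward orbit is dense in $\supp\mu$, and with $\omega(\cdot+nT)\notin\cG_m$ for all $n\in\N_0$. If $x=(x',x'')\in\R^m\times\R^{d-m}$ and $\|x''\|\le\frac\eps2\|x'\|$, then
\[
  \|(O_nx)'\|\ge\tfrac\eps2\|x'\|\qandq\|(O_nx)''\|\le2\|x'\|\,.
\]
Hence $\tilde x:=e^{a_{n+1}}O_nx$ satisfies $\|\tilde x''\|\le\frac4\eps e^{-1/\eps}\|\tilde x'\|\le\frac\eps4\|\tilde x'\|$. The cone criterion, applied to the closure of the set of matrices $e^{a_{n+1}}O_n$, gives \eqref{dom} along the forward orbit of $\omega$, and by continuity on $\supp\mu$. This is a contradiction.

So $\mu(\cG_m)>0$. By Birkhoff's theorem, almost every orbit of the translation by $T$ visits $\cG_m$ with a positive limiting frequency. The first visit after period $n$ therefore occurs by period $n+o(n)$.

\emph{Step 2. We share the time between permutations.} Let $\mathcal W$ be the group generated by the transpositions of Step~1. It consists of the permutations that preserve the blocks between consecutive elements of $D(\mu)$. On each block, $y$ is majorized by $\lambda(\mu)$. By Rado's theorem \cite{MO}, a vector majorized by another is a convex combination of permutations of the latter. Thus
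\[
  y=\sum_{\pi\in\mathcal W}c_\pi\,\pi^{-1}\lambda(\mu)\quad\text{with }c_\pi\ge0\text{ and }\sum_\pi c_\pi=1\,.
\]
Fix a typical $\omega$, and divide the first $n$ periods into consecutive groups of $c_\pi n+O(1)$ periods. At the beginning of the group belonging to $\pi$, use Step~1 to bring the entry that started in lane $k$ into lane $\pi(k)$, for all $k$. This takes $o(n)$ periods. Make no other moves. For every $v_0$, the resulting vector $v_n$ is a permutation of $v_0+z$, where $z$ does not depend on $v_0$. By Birkhoff's theorem, we can fix $n$ so large that $t:=nT\ge1/\delta$ and $|z/t-y|<2\delta$.

Let $\zeta:=(d,d-1,\dots,1)$ and $v_0:=r\zeta$. For large $r$, we have $v_n^\downarrow=r\zeta+z$. Theorem~\ref{main}~(i) gives $Q$, depending on $r$ and $F$, with $\|Q\|\le\delta$ and
\[
  \big|\sigma\big(X_{\omega+Q}(t)Fe^{r\zeta}\big)-r\zeta-z\big|\le\delta t\,.
\]
Taking exterior powers, we see that $\sigma(Ze^{r\zeta})-r\zeta\to h(Z)$ as $r\to\infty$, uniformly over all $e^{(M+1)t}$-bounded $Z$. So $|h(X_{\omega+Q}(t)F)-z|\le\delta t+1\le2\delta t$ for large $r$.
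\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
(i) $\Rightarrow$ (ii). Let $\delta\in(0,1)$. Let $\Omega_N$ be the set of all $\omega\in\cK_M$ for which there is $t\in[1/\delta,N]$ such that for every $F\in\Od$, some $Q$ with $\|Q\|\le\delta$ satisfies
\begin{equation}\label{good}
  \dist\Big(\frac1t\,h\big(X_{\omega+Q}(t)F\big),\cC\Big)<4\delta\,.
\end{equation}
For fixed $t$ and $Q$, this is an open condition on $(\omega,F)$. As $\Od$ is compact, $\Omega_N$ is open. By Lemma~\ref{local} and the ergodic decomposition, $\bigcup_N\Omega_N$ has full measure for every invariant probability measure $\nu$ on $\Omega(A)$. These measures form a compact set, which is covered by the increasing open sets $\{\nu:\nu(\Omega_N)>1-\delta\}$. So one $N$ serves for all $\nu$.

Call a time $u$ \emph{good} if $A(\cdot+u)\in\Omega_N$. In every sufficiently long interval, the proportion of good times exceeds $1-\delta$. Otherwise, a limit of empirical measures would be an invariant measure on $\Omega(A)$ giving mass at least $\delta$ to the closed complement of $\Omega_N$.

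We define $Q$ successively, writing $F(u)$ for the orthogonal factor of $X_{A+Q}(u)$. Suppose that $Q$ is known on $[0,s]$. If $[s,s+1]$ contains no good time, put $Q=0$ there. Otherwise, choose a good time $u\in[s,s+1]$ and put $Q=0$ on $[s,u]$. On the \emph{controlled segment} $[u,u+t]$, use the perturbation from \eqref{good} for $A(\cdot+u)$ and $F(u)$.

Controlled segments have length between $1/\delta$ and $N$. Hence every sufficiently long interval is covered, up to a proportion $3\delta$, by the controlled segments contained in it. By \eqref{perron} and the convexity of $\cC$, the average of the diagonal on such an interval is within $4\delta+6(M+1)\delta$ of $\cC$. As $\delta$ is arbitrary, (ii) follows.

(ii) $\Rightarrow$ (iii). Add the constant matrix $3\delta\diag(d,\dots,1)$ to the triangular equation. By Proposition~\ref{triang}~(ii), the new equation is integrally separated and kinematically similar to its diagonal part. So all points of its set $\Svec$ are within $(3d+1)\delta$ of $\cC$. The total perturbation has norm at most $(3d+1)\delta$.

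(iii) $\Rightarrow$ (i). Let $Q_j$ be as in (iii) with $\delta=1/j$, and let $\mu\in\cE(A)$. The limit set of the translates of $(A,Q_j)$ in $\cK_M\times\cK_{1/j}$ projects onto $\Omega(A)$. It therefore carries an ergodic measure $\nu_j$ that projects to $\mu$. By the subadditive ergodic theorem, $\frac1t\sigma(X_{\omega+\xi}(t))$ converges to a constant vector $y^j$ for $\nu_j$-almost every $(\omega,\xi)$. Each $X_{\omega+\xi}(t)$ is a limit of matrices $X_{A+Q_j}(s+t,s)$, so $y^j\in\Svec(A+Q_j)$. Along a subsequence, $y^j\to y\in\cC$. We show that $y\in\Pi(\mu)$.

Let $\Lambda^m$ denote the $m$-th exterior power. For every $T>0$, subadditivity gives
\[
  \sum_{i\le m}y_i^j\le\frac1T\int\ln\|\Lambda^mX_{\omega+\xi}(T)\|\,\rmd\nu_j\;\xrightarrow{j\to\infty}\;\frac1T\int\ln\|\Lambda^mX_\omega(T)\|\,\rmd\mu\,.
\]
Letting $T\to\infty$, we obtain the required inequalities.

Now let $0\ne m\in D(\mu)$. Over $\supp\mu$, the cocycle $\Lambda^mX_\omega$ has a dominated splitting whose faster bundle is a line bundle (the slower one is trivial if $m=d$). Write $x=x_1+x_2$ accordingly. There is $c>0$ such that for all large $T$, the map $\Lambda^mX_\omega(T)$ sends the cone $\{\|x_2\|\le\|x_1\|\}$ into $\{\|x_2\|\le\frac12\|x_1\|\}$ and expands its vectors by a factor of at least $2c\|\Lambda^mX_\omega(T)\|$. For fixed $T$ and large $j$, the map $\Lambda^mX_{\omega+\xi}(T)$ therefore preserves the first cone field, with expansion at least $c\|\Lambda^mX_\omega(T)\|$. Iterating and integrating, we get
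\[
  \sum_{i\le m}y_i^j\ge\frac1T\int\ln\|\Lambda^mX_\omega(T)\|\,\rmd\mu+\frac{\ln c}T\ge\sum_{i\le m}\lambda_i(\mu)+\frac{\ln c}T\,.
\]
Letting $j\to\infty$ and then $T\to\infty$ gives the required equality.
\end{proof}

\subsection{Spectral gaps and continuity}

\begin{definition}[Gap bounds]\label{gapdef}
For $k\in\{0,\dots,d\}$ and $\mu\in\cE(A)$, let $i$ be the largest element of $D(\mu)$ with $i<k$, and let $j$ be the smallest one with $j>k$. We define
\[
  l_k(A):=\sup_{\mu\in\cE(A)}\frac{\lambda_{k+1}(\mu)+\dots+\lambda_j(\mu)}{j-k}\,,\qquad
  r_k(A):=\inf_{\mu\in\cE(A)}\frac{\lambda_{i+1}(\mu)+\dots+\lambda_k(\mu)}{k-i}\,,
\]
with the conventions $l_d(A):=-\infty$ and $r_0(A):=\infty$.
\end{definition}

\begin{theorem}[Closure of the set of exponential dichotomies]\label{closure}
Let $A\in\cB$, $k\in\{0,\dots,d\}$, and let $\alpha\le\beta$ be real numbers. Then $A$ is a limit in $\cB$ of equations that have an exponential dichotomy of index $k$ with every growth rate in $[\alpha,\beta]$ if and only if
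\[
  l_k(A)\le\alpha\qandq\beta\le r_k(A)\,.
\]
\end{theorem}

\begin{proof}
Let $\cC$ be the set of decreasing $y$ with $y_k\ge\beta$ and $y_{k+1}\le\alpha$, where a condition with index $0$ or $d+1$ is omitted. If $B$ has the stated dichotomies, then $\Svec(B)\subset\cC$ by the minimax principle for singular values. Conversely, suppose that Theorem~\ref{uniform}~(ii) holds. Add $2\delta$ to the first $k$ diagonal entries and $-2\delta$ to the others. Proposition~\ref{triang}~(i) then gives the stated dichotomies. So $A$ is such a limit if and only if $\cC$ meets every $\Pi(\mu)$.

Let $i$ and $j$ be as in Definition~\ref{gapdef}. If $y\in\cC\cap\Pi(\mu)$, then
\[
  (k-i)\beta\le\sum_{m=i+1}^ky_m\le\sum_{m=i+1}^k\lambda_m(\mu)\,,\qquad
  (j-k)\alpha\ge\sum_{m=k+1}^jy_m\ge\sum_{m=k+1}^j\lambda_m(\mu)\,.
\]
This proves necessity. For sufficiency, divide $[d]$ into blocks at the points of $D(\mu)\cup\{k\}$, and replace $\lambda(\mu)$ on each block by its mean. The resulting vector $y$ lies in $\Pi(\mu)$, and $y_k\ge r_k(A)\ge\beta$ and $y_{k+1}\le l_k(A)\le\alpha$.
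\end{proof}

\begin{theorem}[Continuity of the Sacker--Sell spectrum]\label{continuity}
For $A\in\cB$, let $G(A)$ be the union of the possibly empty open intervals $(l_k(A),r_k(A))$, $k\in\{0,\dots,d\}$. The following statements hold.
\begin{itemize}
\item[(i)] A number $\gamma\in\R$ satisfies $\dist(\gamma,\SSS(B))\to0$ as $B\to A$ if and only if $\gamma\notin G(A)$.
\item[(ii)] The map $\SSS$ is continuous at $A$ in the Hausdorff metric if and only if $\SSS(A)\cap G(A)=\emptyset$.
\item[(iii)] The exact lower bound for the upper Bohl exponent is
\[
  \lim_{\delta\to0}\,\inf_{\|Q\|\le\delta}\max\SSS(A+Q)=l_0(A)\,.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) The distance fails to tend to zero if and only if there are $\eta>0$ and $B_n\to A$ such that $\SSS(B_n)$ misses $[\gamma-\eta,\gamma+\eta]$. The index is constant on this interval, and along a subsequence it does not depend on $n$. Now apply Theorem~\ref{closure}.

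(ii) This follows from (i), because $\SSS$ is upper semi-continuous and $\SSS(A)$ is compact.

(iii) We have $\max\SSS(B)<\gamma$ if and only if $B$ has an exponential dichotomy with growth rate $\gamma$ and index $0$. Apply Theorem~\ref{closure} with $\alpha=\beta=\gamma$.
\end{proof}

\begin{corollary}[Equations on the whole line]
Theorems~\ref{closure} and~\ref{continuity} hold for bounded equations and dichotomies on $\R$, if $\cE(A)$ is taken to consist of the ergodic measures on the limit sets for $t\to\infty$ and for $t\to-\infty$.
\end{corollary}

\begin{proof}
Time reversal replaces $\lambda_m$ by $-\lambda_{d+1-m}$, a dominated index $m$ by $d-m$, a growth rate $\gamma$ by $-\gamma$, and the index $k$ by $d-k$. So Theorem~\ref{closure} holds unchanged on the negative half line. A dichotomy on $\R$ amounts to dichotomies on both half lines for which the forward pseudo-stable space and the backward pseudo-unstable space are complementary \cite{Co}. These spaces do not depend on $\gamma\in[\alpha,\beta]$. If the two indices agree, an arbitrarily small kick makes the spaces complementary. This proves Theorem~\ref{closure} on $\R$, and Theorem~\ref{continuity} follows as before.
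\end{proof}

\begin{corollary}[Almost periodic equations]
An almost periodic $A$ is a point of continuity of $\SSS$ in $\cB$ if and only if $\SSS(A)$ is finite.
\end{corollary}

\begin{proof}
Here $\cE(A)$ consists of one measure $\mu$, which has full support, and $\SSS(A)$ is the spectrum of the flow over $\Omega(A)$. The end points of the spectrum on each bundle of the finest dominated splitting are Lyapunov exponents of that bundle \cite{JPS}. So $\SSS(A)$ contains all $\lambda_m:=\lambda_m(\mu)$ and lies in the union of the intervals $[\lambda_j,\lambda_{i+1}]$, where $i<j$ are consecutive in $D(\mu)$. Since a spectral gap gives a dominated splitting, $\SSS(A)$ is finite if and only if all these intervals are points.

In that case, $l_k(A)=\lambda_{k+1}$ for $k<d$ and $r_k(A)=\lambda_k$ for $k>0$, so $G(A)$ misses the spectrum. If instead $\lambda_j<\lambda_{i+1}$ for some consecutive $i<j$, then $l_i(A)<\lambda_{i+1}<r_i(A)$.
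\end{proof}

\begin{remark}
Consider the two-dimensional example in \cite[Subsection~5.1]{DPR}, which has Bohl spectrum $\{-1\}$ and Sacker--Sell spectrum $[-1,0]$. Its ergodic measures are the point masses at the two constant coefficient matrices, with exponents $(-1,-1)$ and $(0,-1)$. Hence $l_0=0$ and $l_1=r_1=r_2=-1$, so that $G(A)=\R\setminus[-1,0]$. The Sacker--Sell spectrum is therefore continuous at this equation, at which the Bohl spectrum fails to be upper semi-continuous.
\end{remark}

\end{document}
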